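\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The Harris bound on Poisson--Delaunay lattices]{The Harris Bound for Ising and Potts Models\\ on Poisson--Delaunay Lattices in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Ising model, and more generally the random-cluster model with $q\ge1$, with constant couplings on the Delaunay graph of a Poisson process. We prove that, in every dimension $d\ge2$, the geometry alone makes finite-size observables fluctuate at least as much as a change of temperature of size $L^{-d/2-o(1)}$ would. It follows that $\nu\ge2/d$, both in finite-size scaling and, for the Ising model, for the averaged two-point function of the infinite system. In three dimensions this excludes the cubic-lattice value $\nu\approx0.630$ reported in simulations on these graphs.
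\end{abstract}

\maketitle

\section{Introduction}

According to Harris \cite{Ha}, a critical point is stable under quenched disorder only if its correlation length exponent satisfies $d\nu\ge2$. The Ising model on $\Z^3$ fails this test, since $\nu=0.62997\ldots$ \cite{KPSV}. One therefore expects new exponents on the Delaunay graph of a Poisson process in $\R^3$, the standard model of an amorphous lattice. Here all couplings are equal, and the disorder lies only in the connectivity.

Simulations have not shown such a change. Janke and Villanova \cite{JV} studied three-dimensional lattices with up to $128{,}000$ sites and found the exponents of the cubic lattice. The contact process on the planar Delaunay graph also appears to keep its clean exponents \cite{OAFD}. These findings raised the question whether the Harris criterion applies to topological disorder at all \cite{JW}. Barghathi and Vojta \cite{BV} observed that Euler's formula suppresses the fluctuations of the mean coordination number in the plane. For lattices with such suppression they proposed the weaker stability condition $(d+1)\nu>2$, which the three-dimensional Ising exponent satisfies. Later simulations on other lattices conflict with this proposal \cite{SPG}.

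The closest rigorous result is the theorem of Chayes, Chayes, Fisher and Spencer \cite{CCFS}. It gives $\nu\ge2/d$ for a finite-size correlation length when the transition is driven by a parameter of the disorder distribution. It does not apply here: the only such parameter is the Poisson intensity, and changing it merely rescales the graph.

We prove that the Harris bound nevertheless holds, with the temperature as the driving parameter. The main result is a lower bound on sample-to-sample fluctuations, of the kind proved for random couplings by Wehr and Aizenman \cite{WA}. It rests on the following geometric operation.

\begin{df}\label{df:harmless}
A point $z$ is harmless for a configuration $\omega$ if every Delaunay edge of $\omega$ is still a Delaunay edge of $\omega\cup\{z\}$.
\end{df}

Inserting a harmless point can only strengthen a ferromagnet. We show that such insertions are as effective as lowering the temperature, up to a factor $L^{o(1)}$.

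Three limitations should be noted. The strict inequality $\nu<2/3$ on $\Z^3$ is a numerical fact and not a theorem; what we prove is $\nu\ge2/3$ on the random lattice. Our statements concern disorder averages, and they do not identify the new universality class. Finally, the argument does not cover the contact process, where a change of the graph acts at all times.

\section{Outline of the Proof}

Let $F$ be the probability of a connection event, regarded as a function of the Poisson configuration on a torus of side $L$. We estimate in two ways the mean total response of $F$ to harmless insertions.

The upper estimate is an integration by parts. The total response is the covariance of $F$ with a sum of about $L^d$ centered local variables. It is therefore at most $L^{d/2+o(1)}$ times the fluctuation of $F$.

The lower estimate compares this response with the temperature derivative, which is a sum of influences of edges. Comparisons of this type go back to Aizenman and Grimmett \cite{AG} and, for Potts models, to Bezuidenhout, Grimmett and Kesten \cite{BGK}. Two obstacles arise here. First, there may be no harmless position near a given edge $xy$. We create one by splitting $x$ into two very close points. A third point, placed almost midway between them, then has a thin wedge as its Voronoi cell. It destroys no edge and is joined to both $x$ and $y$.

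Second, this construction is too costly if $x$ or $y$ is nearly cospherical with other points, and the influence could be concentrated at just such places. We cannot afford to fix the states of all edges in a neighborhood, because for $d\ge3$ a group of $k$ points can span order $k^2$ edges. Instead we show that the degenerate vertices form clusters of bounded size, and that all degrees are $o(\log L)$. The outer boundary of each cluster is connected, and the influence can be moved onto it at cost $L^{o(1)}$.

A finite-size criterion then carries the result from the torus to the infinite Ising model.

\section{Preliminaries}

Fix $d\ge2$ and $q\ge1$. Let $\omega$ be a Poisson process of intensity one on $\T_L=\R^d/(L\Z)^d$, with expectation $\E$ and norms $\|X\|_\alpha=(\E|X|^\alpha)^{1/\alpha}$. We write $\omega+z$ for $\omega\cup\{z\}$. We will use the Mecke formula \cite{LP}
\begin{equation}\label{eq:mecke}
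\E\sum_{z\in\omega}g(z,\omega)=\E\int g(z,\omega+z)\,dz,\qquad g\ge0,
\end{equation}
and its iterates.

Balls are open, and a ball is \emph{empty} if it contains no point of the configuration. In the Delaunay graph $G(\omega)$, two points are adjacent if they lie on the boundary of an empty ball. On the torus we admit only balls of radius at most $L/8$. This convention matters only on an event of probability $e^{-cL^d}$. Edges are drawn as straight segments. Almost surely the points are in general position, so the Delaunay graph is the edge graph of a triangulation, and adjacent points are those whose Voronoi cells share a facet. Adding points never creates an edge between old points.

The random-cluster measure $\phi=\phi_{G,p}$ on a finite graph $G$ gives weight
\[
p^{\#\text{open edges}}(1-p)^{\#\text{closed edges}}q^{\#\text{clusters}}
\]
to a configuration. For integer $q\ge2$ it represents the Potts model. The following facts are standard \cite{Gr}. Conditioning an edge to be open or closed amounts to contracting or deleting it. The former raises the probability of every increasing event, and the latter lowers it. If $p\in[\delta,1-\delta]$, each state of an edge has conditional probability at least $\kappa:=\delta/q$ given all other edges.

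For an increasing event $\A$, the \emph{influence} of an edge is
\[
I(e)=\phi(\A\mid e\text{ open})-\phi(\A\mid e\text{ closed}).
\]
Direct differentiation gives
\begin{equation}\label{eq:russo}
\partial_p\phi(\A)=\frac1{p(1-p)}\sum_e\operatorname{Cov}(1_\A,1_{e\text{ open}}),
\end{equation}
and each covariance lies between $0$ and $\min\{I(e),\phi(\A)\}$.

We consider two observables:
\begin{align*}
W(\omega)&=\phi_{G(\omega),p}(\text{some open cycle has odd winding number in direction }1),\\
F_{a,b}(\omega)&=\phi_{G(\omega+a+b),p}(a\leftrightarrow b),\qquad a\ne b\in\T_L .
\end{align*}
For $q=2$ and $p=1-e^{-2\beta}$, the quantity $1-W$ is the ratio of the antiperiodic and periodic Ising partition functions, so $-\log(1-W)$ is the interface free energy. In the same case $F_{a,b}=\langle\sigma_a\sigma_b\rangle$. By \eqref{eq:mecke}, the averaged finite-size susceptibility is
\begin{equation}\label{eq:chiL}
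\chi^{(L)}(p):=L^{-d}\,\E\sum_{x,y\in\omega}\phi(x\leftrightarrow y)=1+\int_{\T_L}\E F_{0,b}\,db .
\end{equation}

\section{Main results}

\begin{thm}\label{thm:main}
Let $\delta,\varepsilon,N>0$ and $\alpha\in(1,2]$. For all sufficiently large $L$, all $p\in[\delta,1-\delta]$ and all $a\neq b$,
\begin{align}
\partial_p\E W&\le L^{d/2+\varepsilon}\,\|W-\E W\|_\alpha+L^{-N},\label{eq:mainW}\\
\partial_p\E F_{a,b}&\le L^{d/2+\varepsilon}\,\|F_{a,b}-\E F_{a,b}\|_\alpha+L^{\varepsilon}\,\E F_{a,b}+L^{-N}.\label{eq:mainF}
\end{align}
\end{thm}

With $\alpha=2$ this is the variance bound
\[
\operatorname{Var}W\ge L^{-d-2\varepsilon}\bigl(\partial_p\E W-L^{-N}\bigr)_+^2 .
\]
Thus the effective temperature of a sample fluctuates on the scale $L^{-d/2-o(1)}$ or more, whatever the fluctuations of the coordination number may be. The theorem is proved in Section~\ref{sec:proof}.

In finite-size scaling, $1/\nu$ is measured as the growth exponent of derivatives such as the two below.

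\begin{cor}\label{cor:fss}
Let $\delta,\varepsilon>0$. For all sufficiently large $L$ and all $p\in[\delta,1-\delta]$,
\[
0\le\partial_p\E W\le L^{d/2+\varepsilon},\qquad 0\le\partial_p\log\chi^{(L)}(p)\le L^{d/2+\varepsilon}.
\]
\end{cor}

A finite-size exponent need not agree with the exponent of the infinite system; see \cite{PSZ}. For the Ising model we can treat the infinite system directly. Let $\langle\cdot\rangle_\beta$ be the free Ising state on the Delaunay graph of a Poisson process $\omega$ in $\R^d$, and set
\[
\chi_k(\beta)=\E\sum_{x\in\omega\cap[0,1]^d}\ \sum_{y\in\omega}(1+|x-y|)^k\langle\sigma_x\sigma_y\rangle_\beta,
\qquad \beta_c=\sup\{\beta:\chi_0(\beta)<\infty\}.
\]
We will see that $0<\beta_c<\infty$.

\begin{thm}\label{thm:inf}
For every $k\ge0$,
\[
\liminf_{\beta\uparrow\beta_c}\frac{\log\chi_k(\beta)}{|\log(\beta_c-\beta)|}\ \ge\ \frac2d\,(k-2d-1).
\]
In particular, if the moments scale as $\chi_k(\beta)=(\beta_c-\beta)^{-\gamma-k\nu+o(1)}$ for all $k$, then $\nu\ge2/d$.
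\end{thm}

For $d=3$ both results give $\nu\ge2/3$. They are proved in Section~\ref{sec:exp}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $F$ denote either observable and $\A$ the corresponding event. When $F=W$, conditions involving $a,b$ are to be ignored. Constants $c,C$ may depend on $d,q,\delta,\varepsilon,N,\alpha$, and $L$ is always large.

We first record how influences behave under conditioning.

\begin{lem}\label{lem:cond}
If the states of $m$ edges other than $f$ are fixed, then the influence of $f$ under the conditioned measure is at most $\kappa^{-m}I(f)$.
\end{lem}

\begin{proof}
By induction it suffices to fix one edge $g$. Let $U(i,j)$ be the probability of $\A$ given that $f$ has state $i$ and $g$ has state $j$. Let $\mu_i$ be the law of the state of $g$ given that $f$ has state $i$. Since $\mu_1$ dominates $\mu_0$ and $U$ is increasing,
\[
I(f)=\sum_j\mu_1(j)U(1,j)-\sum_j\mu_0(j)U(0,j)\ge\sum_j\mu_0(j)\bigl(U(1,j)-U(0,j)\bigr).
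\]
Both terms on the right are nonnegative, and $\mu_0(j)\ge\kappa$.
\end{proof}

\subsection{Regular configurations}

Set
\[
\eta=L^{-\varepsilon/(30d)},\qquad R=(K\log L)^{1/d},\qquad D=\varepsilon_1\log L,
\]
with constants $K$ and $\varepsilon_1$ to be chosen. Call $x\in\omega$ \emph{singular} if some sphere through $d+1$ other points of $\omega$, with center $w$ and radius $\rho\le R$, satisfies
\[
\bigl||x-w|^2-\rho^2\bigr|\le\eta .
\]
We call those $d+1$ points witnesses for $x$. Nonsingularity is a vertex-by-vertex version of the notion of protection in \cite{BDG}.

Given an integer $M$, call $\omega$ \emph{regular} if
\begin{enumerate}
\item[(R1)] every ball of radius $R$ contains at least $3$ and at most $\log^2L$ points;
\item[(R2)] every ball of radius $\log L$ contains fewer than $M$ singular points;
\item[(R3)] every vertex of $G(\omega)$ has degree at most $D$.
\end{enumerate}
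Under (R1), empty balls have radius at most $R$, even after two points are removed. In particular edges have length at most $2R$.

\begin{lem}\label{lem:reg}
For every $N'$ there are $K$ and $M$ such that, for every $\varepsilon_1>0$ and all large $L$, the configuration is regular with probability at least $1-L^{-N'}$.
\end{lem}

\begin{proof}
For large $K$, property (R1) follows from Poisson tail bounds and a union bound over a grid of mesh comparable to $R$.

Suppose (R2) fails. Take $M$ singular points in one ball, choose witnesses for each, and draw an arrow from each point to those of its witnesses that are among the $M$ points. Out-degrees are at most $d+1$, so the resulting graph is $(2d+3)$-colorable. Hence there are $m=\lfloor M/(2d+3)\rfloor$ of the points, none of which is a chosen witness for another. Given its witnesses, a singular point lies in a shell of volume at most $CR^{d-2}\eta$. In the Mecke formula, integrate first over these $m$ points and then over their at most $m(d+1)$ witnesses, which are within $3\log L$ of each other. The failure probability is at most $L^d\eta^m(\log L)^{C}$. This is small enough if $M$ is large.

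Sharp results on the maximal degree are in \cite{BC}, but (R3) has a short proof. Assume (R1), and place a vertex at the origin. Its cell lies in the closed ball of radius $R$, so the support function $h$ of the cell is $R$-Lipschitz and at most $R$ on the unit sphere. Every neighbor lies on the surface $\{2h(\theta)\theta:|\theta|=1\}$. For $\lambda\in(0,1)$, this surface meets at most $C_d\lambda^{1-d}$ cubes of a fixed grid of mesh comparable to $\lambda R$. Their union has volume at most $\mu=C_d'\lambda K\log L$. On the whole torus there are at most $C(\lambda)L^d$ such unions. Each contains more than $D$ points with probability at most
\[
(e\mu/D)^D=(eC_d'\lambda K/\varepsilon_1)^{\varepsilon_1\log L}.
\]
Now take $\lambda$ small.
\end{proof}

Apply the lemma with $N'=2N+4d+2$, and then fix $\varepsilon_1$ so small that
\begin{equation}\label{eq:eps1}
\kappa^{-(2M+1)D}\le\eta^{-1}.
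\end{equation}
Call an edge \emph{good} if both its ends are nonsingular and at distance at least $12R$ from $a$ and $b$. For regular $\omega$, adding $a,b$ changes the graph only within distance $2R$ of these points.

\subsection{Moving the influence to good edges}

\begin{lem}\label{lem:move}
If $\omega$ is regular, then
\[
\partial_pF\le(\log L)^C\Bigl(F+\kappa^{-2MD}\sum_{f\text{ good}}I(f)\Bigr).
\]
For $F=W$ the first term in the bracket may be omitted.
\end{lem}

\begin{proof}
At most $(\log L)^C$ edges come within distance $\log L$ of $a$ or $b$, and each contributes at most $CF$ to \eqref{eq:russo}. Let $e$ be any other edge that is not good. Then $e$ has an end in a connected component $S$ of the set of singular vertices. By (R2) and the bound on edge lengths, $|S|<M$.

Lift the triangulation periodically to $\R^d$ and take one copy of $S$. Its complement has a unique infinite component $U$. Let $\widehat S$ be the complement of $U$. Every vertex has a neighbor at which a given nonzero linear function is larger, so $\widehat S$ lies in the convex hull of $S$. Let $\partial$ be the set of vertices of $U$ adjacent to $S$, and let $\mathcal C$ be the set of edges between $S$ and $\partial$. Then $|\partial|\le|\mathcal C|\le MD$, and all vertices of $\partial$ are nonsingular.

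The set $\partial$ is connected, by the following argument from \cite{Ti}. Suppose it splits into nonempty parts $\partial_1,\partial_2$ with no edge between them. Then every triangle contains an even number of edges from $\partial_1$ to $S$. The triangles generate the cycle space, so the same holds for every cycle. But a cycle that goes from $\partial_1$ to $\partial_2$ in $U$ and returns through $S$ contains exactly one such edge.

Let $\mathcal T$ be a spanning tree of $\partial$. Its edges are good. The set $\widehat S\cup\partial$ lies in a small ball that avoids $a$ and $b$. Hence, if $\mathcal T$ is open, the edges with an end in $\widehat S$ affect neither $\A$ nor the law of the other edges. The same holds for the edges inside $\widehat S$ if $\mathcal C$ is closed. By monotonicity,
\begin{align*}
I(e)&\le\phi(\A\mid e,\mathcal T\text{ open})-\phi(\A\mid e,\mathcal C,\mathcal T\text{ closed})\\
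&=\phi(\A\mid \mathcal C\text{ closed},\ \mathcal T\text{ open})-\phi(\A\mid \mathcal C,\mathcal T\text{ closed}).
\end{align*}
Open the edges of $\mathcal T$ one at a time and apply Lemma~\ref{lem:cond}. This gives
\[
I(e)\le\kappa^{-2MD}\sum_{f\in\mathcal T}I(f).
\]
A given $f$ is used only by edges $e$ within distance $\log L$ of it, and there are at most $(\log L)^C$ of these.
\end{proof}

\subsection{Creating a harmless position}

The next lemma is the geometric core of the proof.

\begin{lem}\label{lem:geom}
Let $\omega$ be regular, and let $xy$ be an edge with nonsingular ends. All other points of $\omega$ are at distance at least $\eta/(3R)$ from $x$. Moreover, there is a set of pairs $(x',z)\in B(x,\eta^9)^2$, of Lebesgue measure at least $c\eta^{27d+3}$, with the following properties.
\begin{enumerate}
\item[(a)] The graph $G(\omega+x')$ contains $xx'$ and $xy$. One obtains $G(\omega)$ from it by contracting $xx'$ and deleting at most $D$ edges other than $xy$.
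\item[(b)] The point $z$ is harmless for $\omega+x'$, and it is adjacent to $x$ and $y$ in $G(\omega+x'+z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Place $x$ at the origin, and put $r=\eta/(20R)$. Let $\mathcal V$ be the Voronoi diagram of $\omega\setminus\{x\}$. For a point $\zeta$ define
\[
\pi_\zeta(w)=|w-\zeta|^2-\dist(w,\omega\setminus\{x\})^2 .
\]
This function is affine on each cell of $\mathcal V$. Since $x$ is nonsingular,
\begin{equation}\label{eq:margin}
|\pi_x(w)|>\eta\quad\text{at every vertex $w$ of $\mathcal V$.}
\end{equation}
Applying \eqref{eq:margin} at a vertex of the cell of another point shows that this point is at distance at least $\eta/(3R)$ from $x$.

Let $P$ be the cell of $x$ in $\omega$. It contains $B(0,r)$ and has at most $D^d$ vertices. For a neighbor $j$ of $x$, let $P_j$ be the corresponding facet.

\medskip
\emph{Step 1: the facet $P_y$ is not too small.} For $j\in\{x,y\}$ let
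\[
g_j(w)=\dist(w,\omega\setminus\{x,y\})^2-|w-j|^2 .
\]
These functions are concave, being minima of affine functions. The cell of $y$ in $\mathcal V$ is $\{g_y\ge0\}$, and on it $\pi_x=g_y-g_x$. As $x$ and $y$ are adjacent, $\pi_x\le0$ at some vertex $w_1$ of this cell. By \eqref{eq:margin},
\[
g_x(w_1)>g_y(w_1)+\eta\ge\eta .
\]
Since $y$ is also nonsingular, there is likewise a point $w_2$ with $g_y(w_2)>g_x(w_2)+\eta\ge\eta$. At some point $w_0=(1-\theta)w_1+\theta w_2$ with $0<\theta<1$, the two functions agree. By concavity their common value is at least $\max\{1-\theta,\theta\}\eta\ge\eta/2$. Near $w_0$ the function $g_x$ is $8R$-Lipschitz. So $P_y$ contains all points of the bisector of $x$ and $y$ within distance $r$ of $w_0$.

The bisector is at distance at least $r$ from the origin. Thus $P_y$ contains two points whose directions differ by an angle of at least $r^2/R^2$. A uniformly random unit vector $u$ has inner products of opposite sign with them with probability at least $r^2/(\pi R^2)$.

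Put $\gamma_0=\eta^5$. The probability that $|w\cdot u|\le\gamma_0$ for some vertex $w$ of $P$ is at most $CD^d\gamma_0/r$. Hence a set of directions $u$ of measure at least $\eta^3$ satisfies
\begin{equation}\label{eq:u}
|w\cdot u|>\gamma_0\text{ at all vertices $w$ of $P$, and both signs occur on $P_y$.}
\end{equation}
Take such a $u$, take $t\in[\eta^{10},2\eta^{10}]$, and set $x'=2tu$. These choices of $x'$ have measure at least $c\eta^{10d+3}$.

\medskip
\emph{Step 2: the effect of adding $x'$.} If $|\zeta|\le5\eta^{10}$, then $|\pi_\zeta-\pi_x|\le CR\eta^{10}$ on $B(0,4R)$, and both functions are positive outside that ball. By \eqref{eq:margin}, they have the same sign at every vertex of $\mathcal V$. This has two consequences.

First, let $Z$ be any nonempty finite set of such points $\zeta$. An edge of $G(\omega\setminus\{x\})$ survives the insertion of $Z$ exactly when its facet in $\mathcal V$ has a vertex with $\pi_x>0$. This condition does not depend on $Z$. So the edges of $G(\omega)$ not incident to $x$ are unaffected by all insertions made in this proof.

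Second, let $P'$ be the cell of $x'$ in $(\omega\setminus\{x\})+x'$. The vertices of $P$ and $P'$ are the zeros of $\pi_x$ and $\pi_{x'}$ on the one-dimensional faces of $\mathcal V$. The same faces carry zeros. Thus $P$ and $P'$ have the same neighbors, and corresponding vertices are at distance at most $CR^2\eta^{9}<\gamma_0/2$.

In $\omega+x'$, the cells of $x$ and $x'$ are $P\cap\{w\cdot u\le t\}$ and $P'\cap\{w\cdot u\ge t\}$. By \eqref{eq:u}, an old neighbor $j$ is therefore adjacent to $x$ exactly when $P_j$ has a vertex with $w\cdot u<-\gamma_0$. It is adjacent to $x'$ exactly when $P_j$ has a vertex with $w\cdot u>\gamma_0$. At least one of these holds for each $j$, and both hold for $j=y$. The points $x$ and $x'$ are adjacent, and they have no further neighbors. Deleting $x'j$ whenever $xj$ is present proves (a).

\medskip
\emph{Step 3: the choice of $z$.} By \eqref{eq:u}, the facet $P_y$ contains a point $w_*=tu+\lambda_*v$, where $v$ is a unit vector orthogonal to $u$ and $\lambda_*>0$. Put $s=\eta^{17}$ and take
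\[
z=tu+h,\qquad h\in B(sv,s/2).
\]
These choices have measure $c\eta^{17d}$. We exhibit, for each edge of $G(\omega+x')$ incident to $x$ or $x'$, an empty ball that avoids $z$.

For an edge $xj$, use as center a vertex $w$ of $P_j$ with $w\cdot u<-\gamma_0$. Then
\[
|w-z|^2-|w|^2\ge2t\gamma_0-3Rs>0 .
\]
For an edge $x'j$, use a vertex $w'$ of the corresponding facet of $P'$ with $w'\cdot u>\gamma_0/2$. Then
\[
|w'-z|^2-|w'-x'|^2\ge t\gamma_0-4t^2-6Rs>0 .
\]
Finally, a point $w=tu+\lambda v$ is equidistant from $x$ and $x'$, and
\begin{equation}\label{eq:line}
|w-z|^2-|w|^2=|h|^2-t^2-2\lambda\,v\cdot h .
\end{equation}
For $\lambda=-r/2$, the ball centered at $w$ through $x$ and $x'$ is empty, and \eqref{eq:line} is at least $rs/2-t^2>0$. So the edge $xx'$ survives as well, and $z$ is harmless.

For $\lambda=\lambda_*$, the expression \eqref{eq:line} is negative. Hence $z$ lies in the empty ball centered at $w_*$, whose boundary contains $x$ and $y$. Shrink this ball towards $x$, or towards $y$, until $z$ is on its boundary. This shows that $z$ is adjacent to both points.
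\end{proof}

Write $\nabla_zF(\omega)=F(\omega+z)-F(\omega)$.

\begin{lem}\label{lem:gain}
Let $\omega$ be regular, let $xy$ be good, and let $(x',z)$ be as in Lemma~\ref{lem:geom}. Then
\[
\nabla_zF(\omega+x')\ge\kappa^{D+4}I(xy),
\]
where the influence is computed in the configuration $\omega$.
\end{lem}

\begin{proof}
Let $\phi'$ and $I'$ refer to $\omega+x'$. By Lemma~\ref{lem:geom}(a) and Lemma~\ref{lem:cond}, $I'(xy)\ge\kappa^{D+1}I(xy)$.

Now add $z$, and delete all its edges except $zx$ and $zy$. This deletion can only lower the probability of $\A$. Both remaining edges are open with probability at least $\kappa^2$, and then $\A$ has conditional probability $\phi'(\A\mid xy\text{ open})$. Otherwise it has conditional probability $\phi'(\A)$. These two numbers differ by $\phi'(xy\text{ closed})\,I'(xy)\ge\kappa I'(xy)$.
\end{proof}

\subsection{The total response}

Let $H(z,\omega)$ be the indicator of the following three conditions: $z$ is harmless for $\omega$; every ball of radius $R$ centered within $4R$ of $z$ meets $\omega$; and $z$ is at distance at least $10R$ from $a$ and $b$.

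Under the second condition, an edge destroyed by $z$ has its ends within $2R$ of $z$, and all empty balls through these ends lie in $B(z,4R)$. So $H(z,\omega)$ depends only on $\omega\cap B(z,5R)$. In particular, if $H(z,\omega)=1$, then $z$ is also harmless for $\omega+a+b$, and $\nabla_zF(\omega)\ge0$. Define
\[
\mathcal J=\E\int_{\T_L}H(z,\omega)\,\nabla_zF(\omega)\,dz .
\]

\begin{lem}\label{lem:ibp}
We have $\mathcal J\le CL^{d/2}(\log L)\,\|F-\E F\|_\alpha$.
\end{lem}

\begin{proof}
Partition $\T_L$ into equal cubes $Q$ of side between $20R$ and $40R$, and set
\[
X_Q=\sum_{z\in\omega\cap Q}H(z,\omega\setminus\{z\})-\int_QH(z,\omega)\,dz .
\]
By \eqref{eq:mecke}, $\E X_Q=0$ and $\mathcal J=\E\bigl[(F-\E F)\sum_QX_Q\bigr]$.

Let $\alpha'\ge2$ be the exponent conjugate to $\alpha$. Since $|X_Q|\le\#(\omega\cap Q)+|Q|$, we have $\|X_Q\|_{\alpha'}\le C\log L$. The cubes can be divided into at most $3^d$ classes, within each of which the $X_Q$ are independent. The Marcinkiewicz--Zygmund inequality gives $\|\sum_QX_Q\|_{\alpha'}\le CL^{d/2}\log L$. Conclude by H\"older's inequality.
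\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\omega$ be regular. Choose one end $x$ of each good edge, and integrate Lemma~\ref{lem:gain} over the pairs $(x',z)$. A pair determines $x$ as the point of $\omega$ nearest to $x'$, so it is used by at most $D$ edges. Therefore
\[
\sum_{f\text{ good}}I(f)\le\frac{CD}{\kappa^{D}\eta^{27d+3}}\iint_{|x'-z|\le1}H(z,\omega+x')\,\nabla_zF(\omega+x')\,dx'\,dz .
\]
The integrand is nonnegative for every configuration. For regular $\omega$, the configuration $\omega+x'$ has at most $1+\log^2L$ points within distance one of $z$. So, by \eqref{eq:mecke} in the variable $x'$, the expectation of the double integral on the regular event is at most $(1+\log^2L)\mathcal J$.

Combining this with Lemmas~\ref{lem:move} and~\ref{lem:ibp} and with \eqref{eq:eps1}, we obtain
\[
\E[\partial_pF;\ \omega\text{ regular}]\le(\log L)^C\Bigl(\E F+\eta^{-27d-4}L^{d/2}\|F-\E F\|_\alpha\Bigr).
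\]
The term $\E F$ is absent for $F=W$. Moreover $(\log L)^C\eta^{-27d-4}\le\eta^{-30d}=L^\varepsilon$.

By \eqref{eq:russo}, we always have $0\le\partial_pF\le C(\#\omega+2)^2$. This justifies differentiation under the expectation. By the Cauchy--Schwarz inequality, it also bounds the contribution of irregular configurations by $CL^{2d-N'/2}\le L^{-N}$.
\end{proof}

\section{Proof of the results on critical exponents}\label{sec:exp}

\subsection{Proof of Corollary \ref{cor:fss}}

The first bound follows from \eqref{eq:mainW}, since $0\le W\le1$. For $F=F_{a,b}$ we have
\[
\|F-\E F\|_\alpha\le2(\E F)^{1/\alpha}\le2L^{N(1-1/\alpha)}(\E F+L^{-N}).
\]
Take $\alpha$ close to $1$ in \eqref{eq:mainF} and rename $\varepsilon$. For every $N$ and $\varepsilon$, and all large $L$, this gives
\begin{equation}\label{eq:gronwall}
\partial_p\E F_{a,b}\le L^{d/2+\varepsilon}\bigl(\E F_{a,b}+L^{-N}\bigr).
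\end{equation}
Take $N=d$, integrate over $b$, and use \eqref{eq:chiL}. \qed

\subsection{A finite-size criterion}

From now on $q=2$. We use the backbone representation of Ising correlations; see \cite{Ai,ABF}. Order the edges of a finite graph $G$. In the high-temperature expansion of $\langle\sigma_x\sigma_y\rangle_G$, start at $x$ and always follow the first unused occupied edge. A trail $\gamma$ that can arise in this way gets the weight
\[
\rho_G(\gamma)=(\tanh\beta)^{|\gamma|}\,Z_{G\setminus\bar\gamma}/Z_G .
\]
Here $\bar\gamma$ is the set of examined edges, and $Z_G$ is the sum of $(\tanh\beta)^{|E|}$ over the even subgraphs $E$ of $G$. These weights have three properties, the last by Griffiths' inequality.
\begin{enumerate}
\item[(B1)] $\langle\sigma_x\sigma_y\rangle_G$ is the total weight of the trails from $x$ that end at their first visit to $y$.
\item[(B2)] $\rho_G(\gamma\circ\gamma')=\rho_G(\gamma)\,\rho_{G\setminus\bar\gamma}(\gamma')$.
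\item[(B3)] $\rho_G(\gamma)\le\rho_{G'}(\gamma)$ if $\gamma$ lies in a subgraph $G'$ of $G$.
\end{enumerate}

On the torus, define
\[
S_L(\beta)=\E\sum_{\substack{x,y\in\omega\\|x-y|\ge L/50}}\langle\sigma_x\sigma_y\rangle_{G(\omega)}=\iint_{|a-b|\ge L/50}\E F_{a,b}\,da\,db .
\]
In the rest of the paper, $K$ is fixed so that (R1) fails with probability at most $L^{-4d-4}$.

\begin{lem}\label{lem:crit}
There are $c_0>0$ and $L_0$, depending only on $d$, such that if $S_L(\beta)\le c_0$ for some $L\ge L_0$, then $\chi_0(\beta)<\infty$.
\end{lem}

\begin{proof}
Work in $\R^d$, with a cubic grid such that every point is within $L/200$ of a grid point. Call a grid point $v$ \emph{tame} if every ball of radius $R$ centered in $B(v,L/10)$ meets $\omega$. In that case all edges meeting $B(v,L/20)$ have length at most $2R$. Let $G_v$ be the subgraph induced on $B(v,L/20)$. For tame $v$ put
\[
Y_v=\min\Bigl\{1,\ \sum_{|x-v|<L/100}\ \ \sum_{L/25\le|y-v|<L/20}\langle\sigma_x\sigma_y\rangle_{G_v}\Bigr\},
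\]
and otherwise put $Y_v=1$. The variable $Y_v$ depends only on $\omega\cap B(v,L/8)$. Couple $\omega$ with the torus process so that they agree on $B(v,L/4)$. For tame $v$, the graph $G_v$ is then a subgraph of the torus graph. Hence
\[
\E Y_v\le S_L(\beta)+\prob(v\text{ is not tame}).
\]

Let $nL\le|x-y|<(n+1)L$, and view a trail from $x$ to $y$ as a polygonal curve. Let $v_0$ be a grid point nearest to $x$. For $j<n$, let $v_{j+1}$ be a grid point nearest to the place where the curve last leaves $B(v_j,L/2)$. The balls $B(v_j,L/8)$ are disjoint, and each step has at most $C_d$ possible values. For each tame $v_j$ with $j<n$, the trail visits a vertex in $B(v_j,L/100)$ and then a vertex outside $B(v_j,L/25)$. These crossings occur in the order of $j$.

Fix the sequence $(v_j)$, and keep only the indices with $Y_{v_j}<1$. For each of them in turn, cut the trail at its next vertex in $B(v_j,L/100)$, and then at its next vertex outside $B(v_j,L/25)$. Every piece ends at its first visit to its final vertex, and the $j$th crossing piece lies in $G_{v_j}$. Fix the cut vertices and sum over the pieces from last to first, using (B1)--(B3) and Griffiths' inequality. A crossing piece contributes at most the corresponding correlation in $G_{v_j}$, and any other piece at most $1$. Summing over the cut vertices gives
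\[
\langle\sigma_x\sigma_y\rangle_\beta\le\sum_{(v_j)}\ \prod_{j<n}Y_{v_j},
\]
first in finite subgraphs and then in the limit.

The factors in each product are independent, and $Y_v^2\le Y_v$. Separating the numbers of points $x,y$ from the product by the Cauchy--Schwarz inequality, we find
\[
\chi_0(\beta)\le C(L)\sum_{n\ge0}(n+1)^d\,C_d^{\,n}\,(\E Y_v)^{n/2}.
\]
This is finite if $c_0$ is small and $L_0$ is large.
\end{proof}

For fixed $L$ we have $S_L(\beta)\to0$ as $\beta\to0$, so the lemma shows that $\beta_c>0$. For large $\beta$, the random-cluster measure dominates Bernoulli percolation with parameter close to one. The latter has an infinite cluster on the Delaunay graph by the usual block argument. Thus $\beta_c<\infty$.

\subsection{Proof of Theorem \ref{thm:inf}}

In the infinite system, let
\[
\tau_L(\beta)=\E\sum_{x\in\omega\cap[0,1]^d}\ \sum_{|y-x|\ge L/100}\langle\sigma_x\sigma_y\rangle_\beta .
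\]
Fix $\varepsilon>0$. We claim that, for all large $L$,
\begin{equation}\label{eq:claim}
\tau_L(\beta)\ge L^{-2d-1}\qquad\text{at }\beta=\beta_c-L^{-d/2-\varepsilon}.
\end{equation}

Suppose this fails. On the torus, assume (R1) and let $|x-y|\ge L/50$. Cut a trail from $x$ to $y$ at its first vertex $x''$ with $|x''-x|\ge L/100$. By (B1)--(B3),
\[
\langle\sigma_x\sigma_y\rangle_{G(\omega)}\le\sum_{|x''-x|\ge L/100}\langle\sigma_x\sigma_{x''}\rangle_{G^x},
\]
where $G^x$ is the subgraph induced on $B(x,L/90)$. For $x$ in a given unit cube, couple the torus process with the process on $\R^d$ within distance $L/4$ of the cube. Under (R1), $G^x$ is then a subgraph of the infinite Delaunay graph. There are at most $L^d\log^2L$ choices of $y$. Summing over the cubes and adding the contribution of the event that (R1) fails, we get
\[
S_L(\beta)\le2L^{2d}(\log^2L)\,\tau_L(\beta)+L^{-1}\le3L^{-1}\log^2L .
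\]

Put $\beta'=\beta_c+L^{-d/2-\varepsilon}$. Integrate \eqref{eq:gronwall}, with $N=2d+1$, over $a$ and $b$. Since $dp/d\beta\le2$, Gronwall's inequality gives
\[
S_L(\beta')\le e^4\bigl(S_L(\beta)+L^{-1}\bigr).
\]
For large $L$ this is at most $c_0$. Lemma~\ref{lem:crit} then yields $\chi_0(\beta')<\infty$, contradicting $\beta'>\beta_c$. This proves \eqref{eq:claim}.

Given $\beta<\beta_c$ close to $\beta_c$, take $L=(\beta_c-\beta)^{-1/(d/2+\varepsilon)}$. By \eqref{eq:claim},
\[
\chi_k(\beta)\ge(L/100)^k\,L^{-2d-1}.
\]
Taking logarithms and letting first $\beta\uparrow\beta_c$ and then $\varepsilon\downarrow0$ completes the proof. \qed

\end{document}
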